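\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Int}{{\mathbb Z}}
\newcommand{\Pj}{{\mathbb P}}
\newcommand{\RP}{\R\Pj^1}
\newcommand{\M}[1]{\ensuremath{{\overline{\mathcal M}}{^{#1}_0(\R)}}}
\newcommand{\Z}[1]{\ensuremath{{\overline{\mathcal Z}}{^{#1}}}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Fibering the Space of Cyclohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

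\begin{abstract}
Devadoss's space \Z{n} is a closed aspherical manifold tiled by cyclohedra. We show that it has a Morse function to the circle whose critical points all have middle index. For even $n$, it therefore fibers over the circle. The same holds for the real moduli space \M{n} and, after passing to a finite cover, for the minimal blow-up of every irreducible finite or affine Coxeter group. The Singer conjecture follows for all of these manifolds.
\end{abstract}

\maketitle

\baselineskip=15pt

\section{Introduction}

The moduli space \M{n} of real stable rational curves is tiled by associahedra \cite{dev1}. Its affine companion \Z{n}, which compactifies configurations of $n$ labeled points on a circle up to rotation, was constructed by Devadoss \cite{dev2}. He showed that \Z{n} is tiled by cyclohedra and is an iterated blow-up of a torus, and he deduced from the work of Davis, Januszkiewicz, and Scott \cite{djs1} that it is aspherical. The fundamental groups of these spaces have since been studied as pure cactus groups and their affine versions \cite{djs2,hk,iklpr}. The rational cohomology and rational homotopy type of \M{n} are also known \cite{ehkr,kw}.

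This paper sharpens the asphericity theorem to a fibering theorem. For even $n$, we show that \Z{n} is a fiber bundle over the circle with closed aspherical fiber. For odd $n$, the Euler characteristic forbids this, and it is the only obstacle: there is a Morse function $\Z{n}\to S^1$ with exactly $((n-2)!!)^2$ critical points, all of middle index (Theorem~\ref{t:cyclo}). Functions of this kind exist on \M{n} and on the maximal blow-up of every real hyperplane arrangement (Theorem~\ref{t:assoc}). They also exist on a finite cover of the minimal blow-up of every irreducible finite or affine Coxeter group (Theorems~\ref{t:finite} and~\ref{t:affine}). As a consequence, the $L^2$-Betti numbers of all these manifolds vanish outside the middle dimension, as the Singer conjecture predicts. The closest earlier result known to us is that of Avramidi, Okun, and Schreve \cite{aos}, who prove this vanishing for the right-angled reflection groups of flag nestohedra. We compare the two in \S\ref{ss:compare}.

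The construction has a local part and a global part. Locally, blowing up a submanifold of codimension two turns a coordinate function into a product $ut$, which adds one positive and one negative direction to a Hessian. Globally, we order the hyperplanes so that the whole space is assembled from circle bundles and blow-ups of this kind.

\section{Balanced Forms}

\subsection{}
The manifolds in this section are smooth and closed, but need not be connected or orientable. A closed $1$-form is locally the differential of a function, so it has a Hessian at each zero.

\begin{defn}
A closed $1$-form is {\em balanced} if its Hessian at every zero is nondegenerate of signature zero. It is {\em weakly balanced} if its zero set is a disjoint union of submanifolds, along which the normal Hessian is nondegenerate of signature zero. A form is {\em balanced on} a submanifold if its restriction is balanced.
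\end{defn}

A balanced form on a manifold of odd dimension has no zeros. On a point, the zero form is balanced. Balanced forms lift to finite covers and are open in the $C^1$ topology on closed forms. The sum of balanced forms on the two factors of a product is balanced.

We call a Morse function $X\to S^1$ {\em perfect} if its differential is balanced. It then has $|\chi(X)|$ critical points, the least number possible. The term is taken from Battista and Martelli \cite{bm}, and the following argument from Tischler \cite{tis}.

\begin{prop}\label{p:tis}
A connected manifold $X$ of positive dimension with a balanced form has a perfect Morse function to $S^1$. If $\dim X$ is odd, this function can be taken to be a fiber bundle with connected fiber.
\end{prop}

\begin{proof}
Add a small closed form to make the periods rational. The result is balanced. It is not exact, since a maximum does not have signature zero. Rescale it so that its group of periods is $\Int$, and integrate. In odd dimensions we obtain a proper submersion which is onto on fundamental groups.
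\end{proof}

\subsection{}
We need two ways to produce balanced forms. The first is the usual perturbation of a Morse--Bott function.

\begin{lem}\label{l:bott}
Let $\omega$ be weakly balanced with zero set $\Sigma$, and let $\eta$ be a closed form which is balanced on each component of $\Sigma$. For small $\ep>0$, the form $\omega+\ep\eta$ is balanced and has as many zeros as $\eta|_\Sigma$.
\end{lem}

\begin{proof}
By compactness, the zeros approach $\Sigma$ as $\ep\to0$. Near a point of $\Sigma$, the Morse--Bott lemma gives coordinates $(x,y)$ with $\omega=dq(y)$, where $q$ is a nondegenerate quadratic form of signature zero. Write $\eta=dg$. The equation $\partial_y(q+\ep g)=0$ has a unique small solution $y(x,\ep)$, which is smooth and satisfies $y(x,0)=0$. The critical points of $q+\ep g$ correspond to those of
$$r_\ep(x)=(q+\ep g)(x,y(x,\ep)).$$
At such a point, the Hessian is congruent to the direct sum of $\partial_y^2(q+\ep g)$ and the Hessian of $r_\ep$. The first summand tends to the Hessian of $q$, and $r_\ep/\ep$ tends to $g(x,0)$ in the $C^2$ topology. The claim follows.
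\end{proof}

\subsection{}
The second way is to blow up. All our blow-ups replace the center by its projectivized normal bundle. Let $H\subset X$ be a hypersurface, and let $C_1,\ldots,C_k$ be hypersurfaces of $H$. When $X$ is blown up along $C_1$, the strict transform of $H$ projects diffeomorphically onto $H$, so it contains copies of $C_2,\ldots,C_k$. Blow up the copy of $C_2$, and continue. We call the resulting map $p:Y\to X$ the blow-up of $C_1,\ldots,C_k$ {\em inside $H$}.

\begin{lem}\label{l:blow}
Let $\omega$ be a closed form on $X$ which is balanced on $H$ and on each $C_j$. Then $\omega$ has no zero on $\bigcup C_j$, and every zero of $p^*\omega$ over $\bigcup C_j$ is nondegenerate of signature zero.
\end{lem}

\begin{proof}
One of $H$ and $C_j$ has odd dimension, so the restriction of $\omega$ to it has no zeros. This proves the first claim.

For the second, suppose $k=1$. Near $x\in C_1$, write $\omega=df$ and choose coordinates $(z,s,t)$ with $C_1=\{s=t=0\}$. The exceptional divisor submerses onto $C_1$, so there is no zero over $x$ unless $x$ is a zero of $\omega|_{C_1}$. In that case $df_x$ is a nonzero conormal vector. Put $g(z)=f(z,0,0)$. After a change of normal coordinates we may assume $f=g(z)+s$. In the chart $(z,s,t/s)$ of the blow-up, $f$ has no critical points. In the chart $(z,u,t)$ with $s=ut$, we have
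$$f=g(z)+ut.$$
So there is exactly one zero over $x$, and it is nondegenerate of signature zero.

In general, the hypotheses persist after each blow-up. By the first claim, the zeros created at one step avoid the later centers, so later steps do not disturb them.
\end{proof}

\section{Complete Building Sets}

\subsection{}
We recall the models of De Concini and Procesi \cite{dp}. Let $V$ be a nonzero real vector space, and let $e_1,\ldots,e_m$ be an {\em ordered} list of vectors spanning $E=V^*$. Zeros and repetitions are allowed. A {\em flat} is a subspace of $E$ spanned by some of the $e_j$.

\begin{defn}
A {\em building set} is a set $\cG$ of nonzero flats, with $E\in\cG$, such that every flat is the direct sum of the maximal members of $\cG$ that it contains. These members are its {\em factors}.
\end{defn}

Every nonzero $\spn{e_j}$ belongs to $\cG$, so each $e_j$ in a nonzero flat lies in one of its factors. If two members of $\cG$ have nonzero intersection, they lie in the same factor of their sum, and so their sum belongs to $\cG$.

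Let $U\subset\Pj(V)$ be the set on which no nonzero $e_j$ vanishes. The {\em model} $Y(\cG)$ is the closure of $U$ in $\prod_{G\in\cG}\Pj(G^*)$. For $F\in\cG$ with $F\ne E$, there are two smaller building sets. The {\em restriction} $\cG^F$ consists of the members contained in $F$, and its list consists of the $e_j$ in $F$. The {\em contraction} $\cG_F$ consists of the nonzero images of members in $E/F$, and its list consists of the images of all the $e_j$. We use the following facts from \cite[\S\S3--4]{dp}.

\begin{enumerate}
\item[(W1)] $Y(\cG)$ is the real locus of a smooth projective variety. It is the blow-up of $\Pj(V)$ along the $\Pj(G^\perp)$ in increasing order of dimension. The analogous blow-up of $V$ along the $G^\perp$ is the total space of the pulled-back tautological line bundle over $Y(\cG)$.
\item[(W2)] The complement of $U$ is a union of smooth {\em boundary hypersurfaces} $D_F$, for $F\in\cG\setminus\{E\}$, with normal crossings. A collection of them meets if and only if it is {\em nested}: no sum of two or more pairwise incomparable $F$ in the collection lies in $\cG$.
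\item[(W3)] Let $x_K$ be a local equation of $D_K$. For $G\in\cG$, the ideal of $\Pj(G^\perp)$ pulls back to the ideal generated by $\prod_{G\subseteq K\ne E}x_K$.
\item[(W4)] $D_F\cong Y(\cG^F)\times Y(\cG_F)$. On $D_F$, the map to $\Pj(G^*)$ comes from the first factor if $G\subseteq F$. Otherwise it comes from the second, through $\Pj(((G+F)/F)^*)\subseteq\Pj(G^*)$. The other boundary hypersurfaces meet $D_F$ in the boundary hypersurfaces of this product.
\end{enumerate}

\subsection{}
For a flat $G$, let $G_{\le s}$ be the span of the $e_j\in G$ with $j\le s$. The {\em stage} of $G\neq0$ is the least $s$ with $G_{\le s}=G$. For this $s$, put $G^-=G_{\le s-1}$, so that $G=G^-\oplus\spn{e_s}$.

\begin{defn}
A building set $\cG$ is {\em complete} if $G^-\in\cG$ whenever $G\in\cG$ and $\dim G\ge2$. Equivalently, every nonzero $G_{\le s}$ with $G\in\cG$ belongs to $\cG$.
\end{defn}

\noindent This notion is due to Coron, Ferroni, and Li \cite{cfl}, who use it to prove $\gamma$-positivity of Chow polynomials. The next proposition is a form of the decomposition behind their argument. It goes back to Keel \cite{keel} for the braid arrangement and to \cite{bhmpw} for maximal building sets.

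Let $\cG$ be complete, with $\dim E\ge2$. Suppose $e=e_m$ is not a multiple of an earlier vector. Call a flat {\em old} if it is spanned by vectors among $e_1,\ldots,e_{m-1}$, and let $\cG'$ be the set of old members of $\cG$. Put
$$\cB=\cG'\cup\{\spn{e},E\},\qquad \cN=\{G^-: G\in\cG\setminus\cB\}.$$
By completeness $\cN\subseteq\cG'$, and $\cG\setminus\cB$ consists of the flats $F\oplus\spn{e}$ with $F\in\cN$.

The factors of an old flat are old, since each vector in it lies in a factor. So $\cG'$ is a complete building set for the shortened list. The set $\cB$ is a building set for the full list: a flat $A\ne E$ which is not old equals $A^-\oplus\spn{e}$, and its factors in $\cB$ are $\spn{e}$ and the factors of $A^-$.

\begin{prop}\label{p:step}
Let $X=Y(\cB)$, and let $H=D_{\spn{e}}\subset X$. The projection $Y(\cG)\to X$ is the blow-up inside $H$ of the hypersurfaces $H\cap D_F$, for $F\in\cN$, in decreasing order of $\dim F$.
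\end{prop}

\begin{proof}
The model $Y(\cG)$ is the closure of the graph of the rational maps from $X$ to $\Pj((F+\spn{e})^*)$, for $F\in\cN$. So it is the blow-up of the product of their base ideals. By (W3), after common factors are removed, the ideal belonging to $F$ is generated by
$$\prod_{F\subseteq K,\ e\notin K}x_K\qquad\text{and}\qquad\prod_{e\in K,\ F\not\subseteq K}x_K,$$
where $K$ ranges over $\cB\setminus\{E\}$.

Suppose that $K_1$ occurs in the first product, $K_2$ occurs in the second, and $D_{K_1}$ meets $D_{K_2}$. These two flats are incomparable, so $K_1+K_2\notin\cB$ by (W2). On the other hand $K_1+K_2\in\cG$, because both flats meet $F+\spn{e}\in\cG$ and their sum contains it. Since $K_1$ is old, $K_2$ cannot be old. Thus $K_2=\spn{e}$ and $K_1\in\cN$. It follows that the ideal is trivial away from $H$, and that near $H=\{h=0\}$ it is generated by
$$h\qquad\text{and}\qquad\prod_{F\subseteq K\in\cN}x_K.$$

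Next let $K,K'\in\cN$ be incomparable. Then $G=K+K'+\spn{e}$ belongs to $\cG$. Either $G\in\cB$, or $K+K'=G^-\in\cB$. In both cases $\{K,K',\spn{e}\}$ is not nested in $\cB$. Hence the members of $\cN$ whose hypersurfaces pass through a given point of $H$ form a chain $F_1\supset\cdots\supset F_k$. If $x_1,\ldots,x_k$ are their equations, the nontrivial ideals near that point are
$$(h,x_1),\quad(h,x_1x_2),\quad\ldots,\quad(h,x_1\cdots x_k).$$
Blow up the first. In the chart $x_1=hu$, all the others become principal. In the chart $h=h_1x_1$, they become $x_1\cdot(h_1,x_2\cdots x_j)$, where $h_1=0$ is the strict transform of $H$. Induction on $k$ finishes the proof.
\end{proof}

\subsection{}\label{ss:tests}
We now define the forms to be used. For $T\subseteq\{1,\ldots,m\}$, let $\spn{T}$ be the span of the $e_j$ with $j\in T$, and put $T^-=T\setminus\{\max T\}$.

\begin{defn}
A {\em test} is a set $T$ with $|T|\ge2$ such that $\spn{T}$ and $\spn{T^-}$ belong to $\cG\cup\{0\}$. A family $\cT$ of tests is {\em sufficient} if the following holds for every $G\in\cG$ with $\dim G\ge2$. The space $G^-$ is spanned by the spaces $\spn{T^-}$, where $T\in\cT$, $\spn{T}\subseteq G$, and $\max T$ is the stage of $G$.
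\end{defn}

The {\em greedy basis} of a flat is obtained by repeatedly choosing its first vector outside the span of those already chosen. If $\cG$ is complete, the greedy bases of its members of dimension at least two form a sufficient family of tests.

Each test $T$ has an {\em angle form} $\eta_T$. If $\spn{T^-}=0$, put $\eta_T=0$. Otherwise the maps $[e_j]_{j\in T}$ and $[e_j]_{j\in T^-}$ to projective spaces are smooth on $Y(\cG)$. Lift them locally to unit vectors $w$ and $u$. Then $w=(\lambda u,\mu)$ for smooth functions with $\lambda^2+\mu^2=1$, and we put
$$\eta_T=\lambda\,d\mu-\mu\,d\lambda.$$
This form is closed. It does not depend on the sign of $w$, and it changes sign with $u$. Thus all the forms $\eta_T$ are single-valued on the finite cover $\widehat Y$ of $Y(\cG)$ which records a choice of $u$ for each test. When $|T|=2$ we can take $u=1$, and no cover is needed.

We say that $\sum\ep_T\eta_T$ is balanced on a submanifold of $Y(\cG)$ if it is balanced for every local choice of signs of the $\eta_T$. It is then balanced on the preimage in $\widehat Y$. The lemmas of Section~2 will be applied on such covers without further comment.

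A family $\cT$ passes to the restriction $\cG^F$ by keeping the tests with $\spn{T}\subseteq F$. It passes to the contraction $\cG_F$ by keeping all tests.

\begin{lem}\label{l:minor}
Let $F\in\cG\setminus\{E\}$.
\begin{enumerate}
\item On $D_F$, the form $\sum\ep_T\eta_T$ is the sum of the corresponding forms on $Y(\cG^F)$ and $Y(\cG_F)$.
\item If $\cG$ is complete and $\cT$ is sufficient, the same is true for $\cG^F$ and $\cG_F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply (W4). If $\spn{T}\subseteq F$, then $\eta_T$ comes from the first factor, and the angle form of $T$ in the contraction is zero. If $\spn{T^-}\not\subseteq F$, then $\eta_T$ comes from the second factor. In the remaining case, the angle form in the contraction is zero by definition. So is $\eta_T|_{D_F}$, since $\lambda=0$ on $D_F$.

(2) This is clear for the restriction. Let $\bar G\in\cG_F$ have dimension at least two and stage $s$, and write it as the image of $G\in\cG$. If $G+F\in\cG$, replace $G$ by $G+F$. Otherwise $G$ and $F$ are the factors of $G+F$. In either case, every $e_j$ with nonzero image in $\bar G$ lies in $G$. Hence $K=G_{\le s}$ maps onto $\bar G$, and $G_{\le s-1}$ maps onto $\bar G^-$. So $K\in\cG$ has stage $s$, and $K^-$ maps onto $\bar G^-$. This shows that $\bar G^-\in\cG_F$, and the tests which serve for $K$ also serve for $\bar G$.
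\end{proof}

\subsection{}
List the tests of $\cT$ as $T_1,\ldots,T_N$ in any order in which $\max T$ weakly increases. A property holds {\em for rapidly decreasing coefficients} if it holds when $\ep_{T_1}>0$ is small enough, then $\ep_{T_2}>0$ is small enough in terms of $\ep_{T_1}$, and so on. Any finite number of such properties hold simultaneously, even if each involves only some of the coefficients.

\begin{thm}\label{t:complete}
Let $\cG$ be complete and $\cT$ sufficient. For rapidly decreasing coefficients, the form $\omega=\sum_{T\in\cT}\ep_T\eta_T$ is balanced on $Y(\cG)$ and on every boundary hypersurface.
\end{thm}

\begin{proof}
We use induction on $\dim E$, and then on $m$. If $\dim E=1$, the model is a point, so assume $\dim E\ge2$. The statement about boundary hypersurfaces follows from Lemma~\ref{l:minor} and induction. It remains to treat $Y=Y(\cG)$ itself.

Let $\omega'$ be the sum of the terms with $\max T<m$. These tests form a sufficient family for the shortened list. The other terms come last, so by openness they can be ignored as soon as we have a balanced form. If $e=e_m$ is a multiple of an earlier vector, deleting it does not change $Y$. Then $\omega'$ is balanced by induction, and we are done.

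Otherwise, let $p:Y\to X$ and $H\subset X$ be as in Proposition~\ref{p:step}. The form $\omega'$ is defined on $X$. Since $F+\spn{e}$ and $F$ have the same image modulo $e$, we have $\cB_{\spn{e}}=\cG_{\spn{e}}$, and so $H\cong Y(\cG_{\spn{e}})$. In this contraction the tests with $\max T=m$ have zero angle form, because $\mu=0$. Thus $\omega'|_H$ is the form which the theorem assigns to $\cG_{\spn{e}}$. By Lemma~\ref{l:minor} and induction, it is balanced on $H$ and on each boundary hypersurface of $H$. Lemma~\ref{l:blow} now shows that the zeros of $p^*\omega'$ are of two kinds. There are the zeros of $\omega'$ on $X$, near which $p$ is a diffeomorphism, and there are nondegenerate zeros of signature zero.

Suppose that $E$ is old. Then $X=Y(\cG')$, and $\omega'$ is balanced on $X$ by induction on $m$. So $p^*\omega'$ is balanced, and we are done.

Suppose finally that $E$ is not old. Then
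$$X=\{(y,[v])\in Y(\cG')\times\Pj(V): v|_{E^-}\text{ lies on the line }y_{E^-}\}$$
is an $\RP$-bundle over $Y(\cG')$, and $H$ is the section $e=0$. The form $\omega'$ is pulled back from the base. We have just seen that it is balanced there and on each boundary hypersurface of the base. By parity of dimension, its zeros on the base avoid these hypersurfaces. Consequently $p^*\omega'$ is weakly balanced. Its zero set consists of isolated points and of whole fibers over finitely many points $[v']$ of the open stratum.

Such a fiber has homogeneous coordinates $[a:b]$, where $v|_{E^-}=av'$ and $e(v)=b$. Let $T$ be a test with $\max T=m$. If $\spn{T^-}=0$, then $\eta_T$ is identically zero. Otherwise $u$ is constant on the fiber, and
$$[\lambda:\mu]=[\pm ca:b],\qquad c^2=\sum_{j\in T^-}e_j(v')^2>0.$$
So $\eta_T$ restricts to a form without zeros on each of these fibers. Sufficiency, applied to $G=E$, provides a test of this second kind. Take the first one in the list. By Lemma~\ref{l:bott}, the form $p^*\omega'+\ep_T\eta_T$ is balanced for small $\ep_T$. The remaining terms are covered by openness.
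\end{proof}

\begin{cor}\label{c:section}
Let $\cG$ be complete and $\cT$ sufficient, and let $\ell\in E$ lie in no proper flat. Then $\ell$ vanishes to first order along a smooth hypersurface $H_\ell\subset Y(\cG)$, and nowhere else. This hypersurface is the closure of its intersection with $U$, and $\omega$ is balanced on it for rapidly decreasing coefficients.
\end{cor}

\begin{proof}
If $\dim E=1$, then $H_\ell$ is empty. Otherwise append $\ell$ to the list. Each new flat is $A\oplus\spn{\ell}$, where $A$ is the span of the original vectors that it contains. So $\cG\cup\{\spn{\ell}\}$ is a building set. It is complete, it has the same model, and $\cT$ is sufficient for it. Take $H_\ell=D_{\spn{\ell}}$, and apply (W2), (W3), and the theorem.
\end{proof}

\section{Fibering the Moduli Spaces}

\subsection{}
Call a flat of a finite root system {\em irreducible} if the roots in it form an irreducible root system. For an irreducible root system $\Phi$, the irreducible flats form a building set. Its model $Y(\Phi)$ is the {\em minimal blow-up} of the projectivized Coxeter complex. By Kapranov's theorem \cite{kap}, we have $Y(A_{n-1})=\M{n+1}$, where a point $[x_1,\ldots,x_n]$ of $U$ is the curve with marked points $x_1,\ldots,x_n,\infty$. For any spanning list, the set of all nonzero flats is also a building set, and its model is the {\em maximal blow-up}.

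\begin{thm}\label{t:assoc}
Each of the following manifolds has a balanced form, and hence a perfect Morse function to the circle:
\begin{enumerate}
\item the space \M{n}, for $n\ge4$;
\item the minimal blow-up $Y(B_n)$, for $n\ge2$;
\item the maximal blow-up of any essential real linear hyperplane arrangement of rank at least two.
\end{enumerate}
In particular, \M{n} fibers over the circle when $n$ is even.
\end{thm}

\begin{proof}
Suppose that, for every $G\in\cG$, any two independent vectors in $G$ whose indices are at most the stage $s$ of $G$ span a member of $\cG$. For $\dim G\geq 2$, the flat $G^-$ is then a line or a sum of planes of $\cG$ through a common line, so $\cG$ is complete. The pairs $\{j,s\}$ with $j<s$ and $0\ne e_j\in G$ are tests, and as $G$ varies they form a sufficient family. Their angle forms need no cover, so Theorem~\ref{t:complete} and Proposition~\ref{p:tis} apply.

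The supposition is trivial in case (3). In types $A$ and $B$, list first the positive roots involving $x_1$, then the remaining ones involving $x_2$, and so on. Let $x_a$ be the first variable occurring in an irreducible flat. The roots of this flat which involve $x_a$ span it and precede its other roots. Any two of them span a flat of type $A_2$ or $B_2$.
\end{proof}

For odd $n$, the number of critical points on \M{n} is
\begin{equation}\label{e:euler}
|\chi(\M{n})|=(n-2)\,((n-4)!!)^2,
\end{equation}
by the computation of the Euler characteristic in \cite[\S3.2]{dev1}; see also \cite{ehkr}.

\begin{exmp}
For \M{5}, order the roots $x_i-x_j$ as $12,13,14,23,24,34$. The first two give a circle. The root $14$ produces a Klein bottle over this circle and blows up two of its points. The root $24$ blows up a third point. Each blow-up creates one saddle, in agreement with $\chi(\M{5})=-3$.
\end{exmp}

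\subsection{}\label{ss:torus}
We turn to affine arrangements. Let $\Phi\subset V^*$ be a reduced crystallographic root system spanning $V^*$, and consider the hyperplanes $\alpha=k$ for $\alpha\in\Phi$ and $k\in\Int$. Their nonempty intersections are the {\em affine flats}, and those of dimension zero are the {\em vertices}. Blow up, in increasing order of dimension, the affine flats for which the roots of the hyperplanes containing them form an irreducible system. Call the result $\widetilde V$. For a lattice $\Lambda\subset V$ on which all roots are integral, the {\em minimal blow-up} is the closed manifold
$$Z(\Phi,\Lambda)=\widetilde V/\Lambda.$$
In type $A_{n-1}$, take $V=\R^n/\R(1,\ldots,1)$, and let $\Lambda$ be the image of $\Int^n$. Then $Z(\Phi,\Lambda)=\Z{n}$ by \cite[\S4.3]{dev2}.

For $x\in V$, let $\Phi_1,\ldots,\Phi_k$ be the irreducible components of the root system $\Phi_x=\{\alpha:\alpha(x)\in\Int\}$. They give an orthogonal splitting $V=V_0\oplus V_1\oplus\cdots\oplus V_k$, where $V_0$ is the common kernel of $\Phi_x$. By (W1), over a neighborhood of $x$ the space $\widetilde V$ is an open subset of
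$$V_0\times L_1\times\cdots\times L_k,$$
where $L_j$ is the tautological line bundle over $Y(\Phi_j)$. The fiber over $x$ is $\prod Y(\Phi_j)$.

We will use the smoothness assertion of Corollary~\ref{c:section} for these models. Its proof uses only (W2) and (W3), so it holds for any building set.

\begin{lem}\label{l:linear}
Let $\ell$ be a linear function on $V$ which is nonconstant on $V$ and on every affine flat of positive dimension. Then $d\ell$ is weakly balanced on $Z(\Phi,\Lambda)$. Its zeros lie over the vertices. Over a vertex they form the product $H_{\ell_1}\times\cdots\times H_{\ell_k}$, where $\ell_j=\ell|_{V_j}$.
\end{lem}

\begin{proof}
If $x$ is not a vertex, then $\ell$ is nonconstant on $V_0$, so there is no zero over $x$. Let $x$ be a vertex. No $\ell_j$ lies in a proper flat of $\Phi_j$, since otherwise $\ell$ would be constant on a one-dimensional affine flat through $x$. In terms of a local fiber coordinate $t_j$ on $L_j$, we have $\ell_j=t_jh_j$, where $h_j$ vanishes to first order along $H_{\ell_j}$. So $\ell=\ell(x)+\sum t_jh_j$. This function is critical exactly where all the $t_j$ and $h_j$ vanish, and its normal Hessian there is nondegenerate of signature zero.
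\end{proof}

\subsection{}
For \Z{n} with $n\ge3$, we choose
$$\ell=\sum a_ix_i,\qquad(a_1,\ldots,a_n)=(1,\ldots,1,1-n).$$
No nonempty proper subset of the $a_i$ has sum zero, so Lemma~\ref{l:linear} applies. There is one vertex modulo $\Lambda$, where all $n$ points collide. The zero set of $d\ell$ is therefore the hypersurface $H_\ell$ in the fiber \M{n+1} over this vertex. The signs of the $a_i$ make this hypersurface especially simple.

\begin{prop}\label{p:cover}
The map $\pi:\M{n+1}\to\M{n}$ which forgets the point $\infty$ restricts to a smooth covering $H_\ell\to\M{n}$ of degree $n-2$.
\end{prop}

\begin{proof}
The map $\pi$ is the real locus of the universal curve \cite{knu}. Each stable curve carries a unique differential $\varphi$ with at most simple poles at its special points, residue $a_i$ at the $i$th marked point, and opposite residues on the two branches of each node. The residue map identifies the direct image of the relative logarithmic canonical bundle with the trivial bundle of vectors of sum zero. So these differentials form an algebraic section of that line bundle.

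Consider a component of a real curve, with $k$ special points. The residue at a special point is the sum of the $a_i$ over the marked points at or beyond it. This is positive, except at the one special point leading to the $n$th marked point. Placing that point at infinity, we get
$$\varphi=\sum_{j=1}^{k-1}\frac{c_j\,dz}{z-p_j},\qquad c_j>0.$$
There is a real zero between each two consecutive $p_j$. The bundle has degree $k-2$ on the component, so these are all the zeros, and they are simple. Thus on every real curve $\varphi$ has $\sum(k-2)=n-2$ zeros, all real, simple, and away from the special points. By the implicit function theorem, its real zero set $H'$ is a smooth covering of \M{n} of degree $n-2$. The points of $H'$ over smooth curves are dense in $H'$ and lie in $U$.

On $U$, use the coordinate $z$ for which the extra marked point is $\infty$. Then
$$\varphi=\sum\frac{a_i\,dz}{z-x_i}=\Big(\sum a_ix_i\Big)\frac{dz}{z^2}+O(z^{-3})\,dz.$$
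This vanishes at $\infty$ exactly when $\ell=0$. So $H'\cap U=H_\ell\cap U$, and taking closures gives $H'=H_\ell$.
\end{proof}

\begin{thm}\label{t:cyclo}
For every $n\ge2$, the space \Z{n} has a perfect Morse function to the circle. If $n$ is even, \Z{n} is a smooth fiber bundle over the circle whose fiber is a closed aspherical manifold. If $n$ is odd, the function has exactly $((n-2)!!)^2$ critical points, all of index $(n-1)/2$.
\end{thm}

\begin{proof}
The space \Z{2} is a circle, so let $n\ge3$. Identify $\R/\Int$ with $\RP$ by $x\mapsto\tan\pi x$. Sending a configuration of distinct points to its projective class defines a map from the open stratum of \Z{n} to \M{n}.

We claim that this extends to a smooth map $q$ on all of \Z{n}. Near any configuration, fix the position of the $n$th point so that no point is sent to infinity. The functions $\tan\pi x_i-\tan\pi x_n$ are then local coordinates on the torus, and they carry the arrangement to the linear braid arrangement. They identify the blow-up locally with an open subset of the tautological bundle $L$ over \M{n+1}. The composite $L\to\M{n+1}\to\M{n}$ is the required extension. At the vertex the change of coordinates has scalar derivative, so $q$ restricts to the forgetful map on the fiber over the vertex.

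Let $\omega$ be a balanced form on \M{n}, given by Theorem~\ref{t:assoc}; for $n=3$, take $\omega=0$. By Proposition~\ref{p:cover}, the form $q^*\omega$ is balanced on $H_\ell$. Lemmas~\ref{l:linear} and~\ref{l:bott} show that
$$d\ell+\ep\,q^*\omega$$
is balanced for small $\ep>0$, with $n-2$ times as many zeros as $\omega$. Now apply Proposition~\ref{p:tis} and formula~\eqref{e:euler}. For even $n$, the fiber is aspherical because \Z{n} is \cite[\S5.3]{dev2}.
\end{proof}

\begin{exmp}
The surface \Z{3} is a torus blown up at one point, and $d\ell$ has a single saddle on the exceptional circle. On \Z{4}, the form $d\ell$ vanishes along a circle which double covers \M{4}. Adding a small multiple of the angle form of the cross-ratio removes all of these zeros.
\end{exmp}

\section{Other Coxeter Groups}

\subsection{}
Let $\Phi$ be the root system of any finite reflection group. Choose a generic vector $\rho$, and let the {\em height} of a root $\alpha$ be $(\rho,\alpha)/|\alpha|$. List the roots of positive height in {\em decreasing} order of height. Call a set of roots {\em connected} if it cannot be divided into two nonempty mutually orthogonal parts. A connected set spans an irreducible flat.

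\begin{lem}\label{l:height}
Every initial segment of the greedy basis of an irreducible flat is connected.
\end{lem}

\begin{proof}
Rescale all roots to unit length. The roots in the flat $G$ form an irreducible system, in which $\rho$ determines the simple roots and the dominant chamber. Let $b_1,\ldots,b_k$ be the greedy basis. Put $\alpha=b_j$ and $A=\spn{b_1,\ldots,b_{j-1}}$ for some $j\ge2$, and suppose $\alpha\perp A$. By construction, every root of $G$ higher than $\alpha$ lies in $A$.

The root $b_1$ is dominant, since otherwise a simple reflection would raise it. Any two nonzero dominant vectors of an irreducible system have positive inner product, because the inverse of the Gram matrix of the simple roots has positive entries. So $\alpha$ is not dominant, and $(\alpha,\gamma)<0$ for some simple root $\gamma$ of $G$.

The root $\alpha'=s_\gamma\alpha$ is higher than $\alpha$. It therefore lies in $A$ and is orthogonal to $\alpha$. Hence $\gamma=(\alpha'-\alpha)/\sqrt2$, and
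$$s_\alpha\gamma=(\alpha'+\alpha)/\sqrt2.$$
This is a root of $G$ which is higher than $\alpha$ and does not lie in $A$, a contradiction.
\end{proof}

\begin{thm}\label{t:finite}
For every irreducible finite Coxeter group of rank at least two, a finite cover of the minimal blow-up $Y(\Phi)$ has a perfect Morse function to the circle.
\end{thm}

\begin{proof}
By Lemma~\ref{l:height}, the irreducible flats form a complete building set. Apply Theorem~\ref{t:complete} to the greedy bases, and Proposition~\ref{p:tis} to a component of $\widehat Y$.
\end{proof}

\subsection{}
The affine case requires angle forms which are defined over the whole torus. We obtain them by replacing roots with their sines.

\begin{thm}\label{t:affine}
For every affine Weyl group and every lattice $\Lambda$ as in \S\ref{ss:torus}, a finite cover of the minimal blow-up $Z(\Phi,\Lambda)$ has a perfect Morse function to the circle.
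\end{thm}

\begin{proof}
Order the positive roots by height as above, keeping their crystallographic lengths. Let $\cT$ consist of all linearly independent sets $T$ of at least two positive roots such that both $T$ and $T^-$ are connected.

For any connected set $S$ of roots, the map $[\sin\pi\beta]_{\beta\in S}$ to projective space extends smoothly over $\widetilde V$. To see this, work near $x\in V$. If $S\not\subseteq\Phi_x$, one of the sines is nonzero at $x$. If $S\subseteq\Phi_x$, then $S$ spans an irreducible flat of $\Phi_x$, so the map $[\beta-\beta(x)]_{\beta\in S}$ is smooth on the blow-up. The same is then true for the sines, since $\sin\pi\beta$ is $\beta-\beta(x)$ times a smooth function with value $\pm\pi$ at $x$.

Define $\eta_T$ as in \S\ref{ss:tests}, using these maps for $S=T$ and $S=T^-$. The sines are invariant under $2\Lambda$. So the forms $\eta_T$ are single-valued on a finite cover $\widehat Z$ of $\widetilde V/2\Lambda$.

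Now restrict $\eta_T$ to the fiber $\prod Y(\Phi_j)$ over a vertex $x$. There are three cases.
\begin{enumerate}
\item If $T\subseteq\Phi_x$, then $T$ lies in one component $\Phi_j$ and is a test for it. Up to sign, $\eta_T$ restricts to the angle form of this test on $Y(\Phi_j)$.
\item If $T^-\not\subseteq\Phi_x$, then $w$ and $u$ are constant on the fiber, and the restriction is zero.
\item If $T^-\subseteq\Phi_x$ and $T\not\subseteq\Phi_x$, then $\lambda=0$ on the fiber, and the restriction is again zero.
\end{enumerate}
Lemma~\ref{l:height} applies to each $\Phi_j$ with the induced order. It shows that the building set of $\Phi_j$ is complete. It also shows that the tests of $\cT$ lying in $\Phi_j$ include the greedy bases of its irreducible flats of rank at least two, so they are sufficient.

Choose $\ell$ as in Lemma~\ref{l:linear}. There are finitely many vertices modulo $2\Lambda$. By Corollary~\ref{c:section}, we can therefore fix coefficients for which $\omega=\sum\ep_T\eta_T$ is balanced on every product $H_{\ell_1}\times\cdots\times H_{\ell_k}$. These products make up the zero set of the weakly balanced form $d\ell$. By Lemma~\ref{l:bott}, the form $d\ell+\delta\omega$ is balanced on $\widehat Z$ for small $\delta>0$. Proposition~\ref{p:tis} completes the proof.
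\end{proof}

\section{Some Observations}

\subsection{}
The Singer conjecture asserts that the $L^2$-Betti numbers $b_i^{(2)}$ of the universal cover of a closed aspherical $d$-manifold vanish for $i\ne d/2$; see \cite[Chapter~11]{luck}. The minimal blow-ups of Section~5 are aspherical \cite{djs1,djs2}, and the conjecture holds for all of them.

\begin{thm}
Let $X$ be any of the manifolds in Theorems~\ref{t:assoc}, \ref{t:cyclo}, \ref{t:finite}, and~\ref{t:affine}, and let $d=\dim X$. Then $b_i^{(2)}(X)=0$ for $i\ne d/2$. For even $d$, we have $b^{(2)}_{d/2}(X)=|\chi(X)|$. In particular, for odd $n$,
$$b^{(2)}_{(n-1)/2}(\Z{n})=((n-2)!!)^2,\qquad b^{(2)}_{(n-3)/2}(\M{n})=(n-2)\,((n-4)!!)^2.$$
\end{thm}

\begin{proof}
We follow L\"uck's argument for mapping tori \cite[Theorem~1.39]{luck}; compare Farber's inequalities \cite{far}. The $L^2$-Betti numbers are multiplicative in finite covers, are bounded by numbers of cells, and have alternating sum $\chi$ \cite[Theorem~1.35]{luck}. So we may assume that $X$ itself has a perfect Morse function $f$, with regular fiber $N$.

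Let $X_k$ be the pullback by $f$ of the $k$-fold cover of the circle. Cutting $X_k$ along one copy of $N$ gives $N\times[0,1]$ with handles of index $d/2$ attached. So for $i\ne d/2$, the manifold $X_k$ has the homotopy type of a finite complex whose number of $i$-cells is bounded independently of $k$. Then $k\,b_i^{(2)}(X)=b_i^{(2)}(X_k)$ is bounded, and $b_i^{(2)}(X)=0$.
\end{proof}

\begin{rem}
The pure cactus group $PJ_n$ is the fundamental group of \M{n+1} \cite{djs2,hk}, so its $L^2$-Betti numbers are now determined. For odd $n\ge3$, Theorem~\ref{t:assoc} exhibits it as a semidirect product $\pi_1(N)\rtimes\Int$, with $N$ a closed aspherical manifold of dimension $n-3$.
\end{rem}

\subsection{}\label{ss:compare}
The idea of carrying $L^2$-vanishing through a sequence of codimension two modifications appears in the work of Avramidi, Okun, and Schreve \cite{aos}. They subdivide edges in the nerve of a right-angled Coxeter group and compare Betti numbers over skew fields. Their theorem covers the groups generated by reflections in the facets of a right-angled associahedron or cyclohedron. It does not apply as stated to \M{n} or \Z{n}, whose tiles are glued with twists. Such gluings can change even the tiling of the universal cover \cite[\S8]{djs2}. Their method also does not produce fibrations.

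The two results overlap for the permutohedron. The maximal blow-up of the coordinate hyperplanes is the real permutohedral variety, a finite cover of the right-angled permutohedral orbifold. Theorem~\ref{t:assoc}(3) thus gives another proof of \cite[Theorem~1.1(1)]{aos}, and shows that this orbifold virtually fibers in every odd dimension. Finally, a recent preprint \cite{oai} announces the Singer conjecture for all four-manifolds, which would include the four-dimensional cases above.

\subsection{}
The cover in Theorem~\ref{t:complete} cannot be avoided for complete building sets in general.

\begin{exmp}
Let $e_1,\ldots,e_4$ be a basis, and let $\cG$ consist of the flats spanned by the index sets $1$, $2$, $3$, $4$, $12$, $13$, $123$, and $1234$. This building set is complete. Its model $Y$ is a circle bundle over the surface $S$ obtained by blowing up two points of $\R\Pj^2$. The fiber is reversed along a generic line, so every homomorphism $\pi_1(Y)\to\Int$ factors through $\pi_1(S)$. Since $\chi(S)=-1$, no nonzero homomorphism of this kind has finitely generated kernel. Hence the three-manifold $Y$ does not fiber over the circle, although a finite cover does.
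\end{exmp}

We have removed the cover for the finite types $A$ and $B$ and for the space of cyclohedra. We do not know whether it can be removed for every Coxeter group. Nor do we know whether Theorem~\ref{t:complete} has an analogue for all building sets whose nested sets form a flag complex, the other class for which $\gamma$-positivity is proved in \cite{cfl}.

\end{document}
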